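\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy inequalities for fractional integrals]
{Sharp $L^p$ Hardy inequalities for fractional integrals on general and mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
{\sl We show that the Hardy inequality of Loss and Sloane, with its remainder term,
holds in $L^p$ for kernels of order $\alpha$ if and only if $(p-2)(\alpha-1)\le0$.
For $p\ge2$ this solves a problem of Bianchi, Brasco and Zagati on convex sets.
We also find the sharp Hardy constant for the Gagliardo seminorm in the class of mean
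convex domains. It is strictly smaller than the constant for convex domains.}

\section{Introduction}

This note extends the fractional Hardy inequality of Loss and Sloane \cite{LS} to other
exponents and to other domains. Throughout, $1<p<\infty$, $0<\alpha<p$, the set
$\Omega\subsetneq\R^n$ is open, and $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$.
Functions on $\Omega$ are extended by zero, and
$$
[f]_E^p=\int_{E\times E}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\alpha}}\,dx\,dy .
$$
There are two Hardy inequalities for $f\in C_c^\infty(\Omega)$, namely
\begin{align}
[f]_\Omega^p&\ge C\int_\Omega |f|^p d^{-\alpha}dx, \label{reg}\\
[f]_{\R^n}^p&\ge C\int_\Omega |f|^p d^{-\alpha}dx. \label{full}
\end{align}
On a half-space their best constants are $c_nD$ and $c_n\Lambda$, respectively
\cite{BD,FS2,BBZ}. Here, with $\beta=(\alpha-1)/p$,
$$
D=2\int_0^1\frac{|1-t^\beta|^p}{(1-t)^{1+\alpha}}dt,\quad \Lambda=D+\frac2\alpha,\quad
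c_n=\frac12\int_{\Sp^{n-1}}|w_n|^\alpha dw
=\pi^{\frac{n-1}2}\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{n+\alpha}2)} .
$$

Loss and Sloane proved \eqref{reg} with $C=c_nD$ on convex sets for $\alpha>1$. They
derived it from an inequality on general domains, whose weight is an average over chords.
For $p=2$ this weight involves both ends of each chord. For $p\ne2$, where the argument is
due to Frank and Seiringer, it involves only the nearer end. Remainder terms for $p=2$ are
given in \cite{Dy,DT}. The refinements for general $p$ in \cite{DF,DK} keep the one-ended
weight.

Bianchi, Brasco and Zagati \cite{BBZ} showed that $c_n\Lambda$ is the best constant in
\eqref{full} on every convex set if $\alpha\ge1$ or $p=2$. They posed the remaining cases
as an open problem. For $\alpha<1$ and $p$ near $1$ the answer can be negative \cite{BSZ}.

For gradients, convexity can be relaxed to $\Delta d\le0$, and there is a version for
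boundaries of higher codimension \cite{BFT}. A domain with $C^2$ boundary of nonnegative
mean curvature satisfies $\Delta d\le0$ in the sense of distributions \cite{LLL}. We call
any open set with the latter property \emph{mean convex}. On such sets a sharp inequality
is known for the spectral fractional Laplacian \cite{FMT}, but we know of none for
\eqref{reg} or \eqref{full}. In a different direction, Dieb and Temgoua \cite{DT} obtain
$c_nD$ in \eqref{reg} on bounded $C^{1,1}$ domains when $p=2$ and $\alpha>1$ is close
to $1$, depending on the domain.

To state our results let $\rho_w(x)=\inf\{t>0: x+tw\notin\Omega\}\in(0,\infty]$, and set
$$
U=\frac1{2c_n}\int_{\Sp^{n-1}}\Big(\frac1{\rho_w}+\frac1{\rho_{-w}}\Big)^\alpha dw,\qquad
W=\frac1{2c_n}\int_{\Sp^{n-1}}\Big(\frac1{\rho_w^\alpha}+\frac1{\rho_{-w}^\alpha}\Big)dw .
$$
The weight $M_\alpha^{-\alpha}$ of \cite[Theorem 1.1]{LS} is at most $U$. The weight
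$m_\alpha^{-\alpha}$ of \cite[Theorem 1.2]{LS} is obtained from $W$ by replacing the sum
with a maximum. For $\alpha\ge1$ we have $U\ge W$. If $\Omega$ is convex, comparison with
a supporting half-space gives $U,W\ge d^{-\alpha}$.

\begin{theorem}\label{main}
If $(p-2)(\alpha-1)\le0$, then for every $\Omega$ and every $f\in C_c^\infty(\Omega)$
\begin{equation}\label{mainineq}
[f]_\Omega^p\ge c_nD\int_\Omega|f|^pU\,dx+\frac{2c_n}\alpha\int_\Omega|f|^p(U-W)\,dx .
\end{equation}
For convex $\Omega$ this is the inequality
\begin{equation}\label{mainconvex}
[f]_{\R^n}^p\ge c_n\Lambda\int_\Omega|f|^pU\,dx ,
\end{equation}
and the constant is best possible. If $(p-2)(\alpha-1)>0$, then \eqref{mainineq} is false
for the slab $(0,1)\times\R^{n-1}$.
\end{theorem}

The case $p=2$ is essentially contained in \cite{LS,Dy,BBZ}. On any convex set the best
constant in \eqref{full} is at most $c_n\Lambda$ \cite[Remark 6.4]{BBZ}. Combining
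\eqref{mainconvex} for $\alpha<1$ with their result for $\alpha\ge1$, we obtain the
following.

\begin{corollary}
Let $p\ge2$ and $0<\alpha<p$. On every convex $\Omega$ the best constant in \eqref{full}
equals $c_n\Lambda$.
\end{corollary}

The next theorem improves \cite[Theorem 1.2]{LS} for all exponents. It also shows that
\cite[Theorem 1.1]{LS} carries over to $L^p$ for all $1<\alpha<p$ exactly when $p\le2$.

\begin{theorem}\label{allp}
Let $1<\alpha<p$. For every $\Omega$ and every $f\in C_c^\infty(\Omega)$
\begin{equation}\label{Wineq}
[f]_\Omega^p\ge c_nD\int_\Omega|f|^pW\,dx .
\end{equation}
If $p\le2$ or $\alpha\le3/2$, then $W$ may be replaced by $U$. If $p>2$ and $\alpha$ is
sufficiently close to $p$, this replacement is false for the slab.
\end{theorem}

We now drop convexity. For an integer $k<\alpha$ and a unit vector $e\in\R^k$ put
$$
C_k=2\int_{\{z\in\R^k:\,|z|<1\}}\frac{(1-|z|^{(\alpha-k)/p})^p}{|e-z|^{k+\alpha}}\,dz .
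$$
By \cite[Theorem 1.1]{FS1}, this is the best constant in \eqref{full} for
$\R^k\setminus\{0\}$. Note that
$$
C_1=D+2\int_0^1\frac{(1-t^\beta)^p}{(1+t)^{1+\alpha}}dt\in(D,\Lambda).
$$

\begin{theorem}\label{mc}
Let $1\le k\le n$ and $k<\alpha<p$. Assume that $\Delta d\le (k-1)/d$ in the sense of
distributions in $\Omega$. Then \eqref{full} holds with $C=c_nC_k/c_k$, and this constant
is best possible in the class of such sets.

In particular, for $1<\alpha<p$ every mean convex set satisfies \eqref{full} with
$C=c_nC_1$. For $n\ge3$ this is the exact best constant of the smooth, connected, mean
convex domain $\{x_2^2+x_3^2<\cosh^2x_1\}$.
\end{theorem}

Thus, unlike the inequality for gradients, \eqref{full} distinguishes mean convex from
convex domains. For $k=n$ the hypothesis holds on every open set, and we recover the
theorem of Cinti and Prinari \cite{CP}. Complements of affine subspaces are treated in
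\cite{KS}. There is no analogue for $\alpha<1$, since \eqref{full} then fails for
$\R\setminus\mathbb Z$ \cite{BSZ}.

For \eqref{reg} on mean convex sets our result is only asymptotically sharp. For
$\gamma\ne0$ define a probability measure on $(0,1)$ by
$$
d\pi_\gamma(r)=(p-1)|\gamma|\,(1-r^{|\gamma|})^{p-2}r^{|\gamma|-1}dr .
$$

\begin{theorem}\label{mcreg}
Let $1<\alpha<p$. Every mean convex set satisfies \eqref{reg} with $C=c_nR$, where
$$
R=\frac2\alpha\int_0^1\big(1-(1-r)^{\alpha-1}\big)
\big((1-r)^{1-\alpha}-(1+r)^{1-\alpha}\big)\,d\pi_\beta(r)>0 .
$$
One has $D-2/\alpha<R<D$, so that $R/D\to1$ as $\alpha\to p$.
\end{theorem}

We expect that $R$ can be replaced by $D$, but have not proved it. We also leave open the
exact range in which $U$ may replace $W$ in \eqref{Wineq} when $p>2$, and the exact range
of a positive answer to the problem of \cite{BBZ} when $p<2$.

Our method is a linearized form of the ground state method of \cite{FS1}. It confines the
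dependence on $p$ to the measure $\pi_\gamma$. Section \ref{onedim} uses this to compare
an arbitrary $p$ with $p=2$ on an interval, and then averages over lines as in
\cite{LS,Davies}. Section \ref{meanconvex} replaces the lines by the heat flow.

\section{The one dimensional problem}\label{onedim}

Let $I=(0,1)$ and $\sigma(x)=x(1-x)$ for $x\in\R$. Theorems \ref{main} and \ref{allp} rest
on the following statement.

\begin{theorem}\label{interval}
Consider the following inequalities for $f\in C_c^\infty(I)$:
\begin{align}
[f]_\R^p&\ge\Lambda\int_I|f|^p\sigma^{-\alpha}dx,\label{i1}\\
[f]_I^p&\ge D\int_I|f|^p\sigma^{-\alpha}dx,\label{i2}\\
[f]_I^p&\ge D\int_I|f|^p\big(x^{-\alpha}+(1-x)^{-\alpha}\big)dx.\label{i3}
\end{align}
Inequality \eqref{i1} holds if and only if $(p-2)(\alpha-1)\le0$. Now let $\alpha>1$. Then
\eqref{i3} holds. Inequality \eqref{i2} holds if $p\le2$ or $\alpha\le3/2$, and it fails if
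$p>2$ and $\alpha$ is sufficiently close to $p$.
\end{theorem}

We begin with a lemma valid in any dimension. For $F\ge0$, $\lambda>0$ and
$S\subset E\times E$ set
$$
\Q_E(F,\lambda)=\int_{E\times E}\frac{(F(x)-\lambda F(y))_+}{|x-y|^{n+\alpha}}dx\,dy,
$$
$$
\out(x)=\int_{(x,y)\in S}\frac{dy}{|x-y|^{n+\alpha}},\qquad
\inn(x)=\int_{(y,x)\in S}\frac{dy}{|x-y|^{n+\alpha}} .
$$

\begin{lemma}[Linearization]\label{lin}
For $\gamma\neq0$,
$$
[f]_E^p\ge2\int_0^1\Q_E\big(|f|^p,r^{-p|\gamma|}\big)\,d\pi_\gamma(r),
$$
with equality if $f\ge0$. If $F\out$ and $F\inn$ are integrable, then
$$
\Q_E(F,\lambda)\ge\int_EF(\out-\lambda\inn)\,dx,
$$
with equality if $S=\{F(x)>\lambda F(y)\}$.
\end{lemma}

\begin{proof}
The first claim follows from the identity
\begin{equation}\label{cake}
(a-b)_+^p=\int_0^1\big(a^p-r^{-p|\gamma|}b^p\big)_+\,d\pi_\gamma(r),\qquad a,b\ge0 .
\end{equation}
To prove it we may take $a=1$ and $0<b\le1$. With $\tau=r^{|\gamma|}$ the right side is
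$(p-1)\int_b^1(1-(b/\tau)^p)(1-\tau)^{p-2}d\tau$. It vanishes at $b=1$ and has derivative
$-p(1-b)^{p-1}$, as does the left side. For the second claim use $t_+\ge t$ on $S$ and
$t_+\ge0$ elsewhere.
\end{proof}

Decompositions like \eqref{cake} are familiar for divergences in information theory; see
\cite{LV}.

For $\alpha=1$ we have $D=0$, and \eqref{i1} is trivial. So let $\alpha\ne1$. For $0<r<1$
let $S_r$ be the set of pairs $(x,y)\in I\times\R$ with
$$
\sigma(y)<r\sigma(x)\ \ (\alpha>1),\qquad\quad
\sigma(y)>\sigma(x)/r\ \text{ or }\ y\notin I\ \ (\alpha<1).
$$
By symmetry it suffices to compute $\out$ and $\inn$ at a point $x<1/2$. Write
$\sigma=\sigma(x)$, $T=1-2x$ and $d\mu(y)=\alpha\sigma^\alpha|x-y|^{-1-\alpha}dy$. The
solutions of $\sigma(y)=r\sigma$ are $x+P$ and $x-M$, where
$$
P,M=\tfrac12(q\pm T),\qquad q=\sqrt{1-4\sigma r},\qquad PM=(1-r)\sigma .
$$
For $r\ge4\sigma$ the solutions of $\sigma(y)=\sigma/r$ are $x+\tilde P$ and $x+\tilde M$,
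where
$$
\tilde P,\tilde M=\tfrac12(T\pm\tilde q),\qquad \tilde q=\sqrt{1-4\sigma/r},\qquad
\tilde P\tilde M=(1-r)\sigma/r .
$$
Note that $\tilde P<P\le1-x$. Put $N(r)=P^\alpha+M^\alpha$. Put
$\tilde N(r)=\tilde P^\alpha-\tilde M^\alpha$ for $r\ge4\sigma$, and $\tilde N(r)=0$
otherwise. The function $N$ decreases, $N(0)=x^\alpha+(1-x)^\alpha$, and
$$
A(r):=\mu\{\sigma(y)<r\sigma\}=\frac{N(r)}{(1-r)^\alpha},\qquad
\tilde A(r):=\mu\{\sigma(y)>\sigma/r\}=\frac{r^\alpha\tilde N(r)}{(1-r)^\alpha}.
$$
Hence $\alpha\sigma^\alpha(\out-\lambda\inn)$ equals
$$
H_\lambda(r)=\begin{cases}A(r)-\lambda\tilde A(r),&\alpha>1,\\
\tilde A(r)+A(0)-\lambda\,(A(r)-A(0)),&\alpha<1.\end{cases}
$$
On the half-line, with $\sigma(x)$ replaced by $x$, the same formulas hold with
$N=\tilde N=1$. We denote the resulting function by $h_\lambda$. For
$\lambda_0=r^{-|\alpha-1|}$ we abbreviate
$$
H=H_{\lambda_0},\qquad h=h_{\lambda_0},\qquad G=H-h.
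$$
Thus $h=(1-r)^{1-\alpha}$ if $\alpha>1$, and $h=1+r^{\alpha-1}(1-(1-r)^{1-\alpha})$ if
$\alpha<1$. Insert \eqref{cake} into the definition of $D$, and use
$\alpha\int_0^rt^{\alpha-1}(1-t)^{-1-\alpha}dt=r^\alpha(1-r)^{-\alpha}$. This gives
\begin{equation}\label{flat}
\frac2\alpha\int_0^1h\,d\pi_\beta=\Lambda .
\end{equation}
Finally, with $B(r)=(1-r)^{-\alpha}\big[N-r\tilde N-(1-r)\big]$ we have
$$
G=B\ \ (\alpha>1),\qquad\quad G=(1+r^{\alpha-1})B(0)-r^{\alpha-1}B\ \ (\alpha<1).
$$
The function $G$ does not depend on $p$. As $r\to1$, the quantities $M$, $\tilde M$ and
$P-\tilde P$ are $O(1-r)$. So for fixed $x$ we have $G=O((1-r)^{1-\alpha})$ if $\alpha>1$,
and $G$ is bounded if $\alpha<1$.

\begin{lemma}[One change of sign]\label{sign}
Let $\alpha<2$. There is $r_0\in(0,1)$ such that $(\alpha-1)(r-r_0)G(r)\ge0$ for all $r$,
with strict inequality for small $r>0$. If $1<\alpha\le3/2$, then also $G(r)\ge N(0)-1$.
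\end{lemma}

\begin{proof}
\emph{The case $1<\alpha<2$.} Here $B(0)=N(0)-1<0$. As $r$ increases, $P$ and $M$ decrease
at the same rate. Moreover, by Chebyshev's sum inequality,
$$
(\partial_P+\partial_M)\log\frac{P^\alpha+M^\alpha}{PM}
\le\Big(\frac\alpha2-1\Big)\Big(\frac1P+\frac1M\Big)<0 .
$$
So $N(r)/(1-r)$ increases, and on $(0,4\sigma]$ the sign of $B$ changes at most once.

For $r\ge4\sigma$ write
$$
(1-r)^\alpha B=\alpha\int_0^1t^{\alpha-1}s(t)\,dt,\qquad
s=1_{(0,P)}+1_{(0,M)}-r1_{(\tilde M,\tilde P)}-(1-r).
$$
Since $s\ge0$ on $(0,P)$ and $s\le0$ on $(P,1)$, we have $t^{\alpha-1}s\ge P^{\alpha-2}ts$.
Also
$$
2\int_0^1ts\,dt=P^2+M^2-rT\tilde q-(1-r)=\frac r2(T-\tilde q)^2\ge0 .
$$
Hence $B\ge0$ on $[4\sigma,1)$, which proves the first claim.

For $r<4\sigma$ we have
\begin{equation}\label{Bsmall}
B=(\sigma/P)^\alpha+(\sigma/M)^\alpha-(1-r)^{1-\alpha}.
\end{equation}
Using $P'=M'=-\sigma/q$ and $N(r)/(1-r)\ge N(0)\ge2^{1-\alpha}$, we find
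$$
(1-r)^\alpha B'=\frac{\alpha(P^{\alpha+1}+M^{\alpha+1})}{(P+M)(1-r)}-(\alpha-1)
\ge\frac{\alpha N(r)}{2(1-r)}-(\alpha-1)\ge\alpha2^{-\alpha}-(\alpha-1).
$$
This is nonnegative for $\alpha\le3/2$, and the last claim follows.

\emph{The case $\alpha<1$.} Now $0<B(0)<x^\alpha$, and $G$ has the sign of
$$
g(r)=(1+r^{1-\alpha})B(0)-B(r).
$$
Since $P$ and $M$ are positive and concave in $r$, formula \eqref{Bsmall} shows that $g$ is
concave on $[0,4\sigma]$. It vanishes at $0$ and is positive for small $r>0$. It remains to
show that $g<0$ for $r\ge4\sigma$.

We have $q^2-r^2\tilde q^2=1-r^2$. By the Schwarz inequality,
$$
q+r\tilde q\le\sqrt{(1+r)(q^2+r\tilde q^2)}=(1+r)T .
$$
Therefore
$$
2(P-r\tilde P)=(1-r)T+q-r\tilde q\ge(1-r)(T+1/T)\ge2(1-r).
$$
By concavity of $t^\alpha$ this gives $P^\alpha\ge r\tilde P^\alpha+(1-r)$. Consequently
$$
B\ge\frac{M^\alpha+r\tilde M^\alpha}{(1-r)^\alpha}
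=\Big(\frac\sigma P\Big)^\alpha+r^{1-\alpha}\Big(\frac\sigma{\tilde P}\Big)^\alpha
\ge(1+r^{1-\alpha})x^\alpha ,
$$
and so $g<0$.
\end{proof}

The next lemma expresses the invariance under fractional linear maps that Loss and Sloane
used for $p=2$.

\begin{lemma}[The quadratic case]\label{quad}
Let $\alpha<2$ and $\gamma_0=(\alpha-1)/2$. Then
$$\int_0^1G(r)\,r^{|\gamma_0|-1}dr=0.$$
\end{lemma}

\begin{proof}
Let $\phi(y)=\sigma(y)^{\gamma_0}1_I(y)$, $u(y)=1-\phi(y)/\phi(x)$ and $\tau=r^{|\gamma_0|}$.
In both cases $H=\mu\{u>1-\tau\}-\tau^{-2}\mu\{u<1-1/\tau\}$. Hence
$$
\int_0^{1-\delta}H\,d\tau=\int\Big[(u-\delta)_+-\Big(-u-\frac\delta{1-\delta}\Big)_+\Big]d\mu .
$$
The values of the bracket at $y=x+t$ and $y=x-t$ add up to $O(t^2)$, uniformly for small
$\delta$. So $\int_0^1H\,d\tau=\mathrm{p.v.}\int u\,d\mu$. In the same way,
$$
\int_0^1h\,d\tau=1+\alpha\,\mathrm{p.v.}\int_0^\infty\frac{1-t^{\gamma_0}}{|t-1|^{1+\alpha}}dt .
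$$
On $I$ substitute $y=xt/\ell(t)$, where $\ell(t)=1-x+xt$. Then
$$
\sigma(y)/\sigma=t/\ell^2,\qquad d\mu=\alpha\ell^{\alpha-1}|t-1|^{-1-\alpha}dt .
$$
Principal values are unaffected because $\alpha<2$. Since $\mu(\R\setminus I)=N(0)$, we
obtain
$$
\int_0^1G\,d\tau=N(0)-1+\alpha\,\mathrm{p.v.}\int_0^\infty\frac{\ell^{\alpha-1}-1}{|t-1|^{1+\alpha}}dt .
$$
The derivative of $(\ell/|t-1|)^\alpha$ is
$-\alpha\operatorname{sgn}(t-1)\,\ell^{\alpha-1}|t-1|^{-1-\alpha}$. Thus the last term
equals $1-x^\alpha-(1-x)^\alpha=1-N(0)$.
\end{proof}

Up to a constant, the density of $\pi_\gamma$ with respect to $r^{|\gamma_0|-1}dr$ is
$$
L(r)=(1-r^{|\gamma|})^{p-2}r^{|\gamma|-|\gamma_0|}.
$$
It is strictly increasing if $p<2$ and $|\gamma|>|\gamma_0|$. It is strictly decreasing if
$p>2$ and $|\gamma|<|\gamma_0|$. By Lemma \ref{quad} we may replace $L$ with $L-L(r_0)$ when
integrating $G$. Lemma \ref{sign} then shows that, in these two cases and for $\alpha<2$,
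\begin{equation}\label{key}
\operatorname{sgn}\int_0^1G\,d\pi_\gamma=\operatorname{sgn}\big((2-p)(\alpha-1)\big)
\qquad\text{for every }x\ne1/2 .
\end{equation}
For $\gamma=\beta$ this also holds when $p=2$, by Lemma \ref{quad}.

\begin{proof}[Proof of Theorem \ref{interval}]
\emph{The inequalities.} Let $\alpha>1$, or $\alpha<1$ and $p\ge2$. Lemma \ref{lin} and
\eqref{flat} give
\begin{equation}\label{weight}
[f]_\R^p\ge\int_I|f|^p\sigma^{-\alpha}\Big(\Lambda+\frac2\alpha\int_0^1G\,d\pi_\beta\Big)dx .
\end{equation}
We may exchange the integrals. Indeed, $H\ge0$ if $\alpha>1$. If $\alpha<1$, then
$H\ge-2(1-r)^{-\alpha}$, which is $\pi_\beta$-integrable for $p\ge2$.

If $(p-2)(\alpha-1)\le0$, then $\alpha<2$, and \eqref{i1} follows from \eqref{key}. Next,
\begin{equation}\label{kill}
[f]_\R^p=[f]_I^p+\frac2\alpha\int_I|f|^p\sigma^{-\alpha}N(0)\,dx ,
\end{equation}
and $N(0)\le1$ for $\alpha>1$. So \eqref{i1} implies \eqref{i2} for $1<\alpha<p\le2$. For
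$1<\alpha\le3/2$, inequality \eqref{i2} follows from \eqref{weight}, \eqref{kill} and
$G\ge N(0)-1$.

For \eqref{i3} apply Lemma \ref{lin} with $E=I$ and $\gamma=\beta$ to the disjoint union
$$
S=\{y<rx\}\cup\{1-y<r(1-x)\}.
$$
With $V=x^{-\alpha}+(1-x)^{-\alpha}$ we have $\alpha\out=((1-r)^{-\alpha}-1)V$ and
$\alpha\inn\le r^\alpha(1-r)^{-\alpha}V$. Thus $\alpha(\out-\lambda_0\inn)\ge(h-1)V$, and
\eqref{flat} gives \eqref{i3}.

\emph{The counterexamples.} Let $(p-2)(\alpha-1)>0$. For small $\eta>0$ put
$$
\gamma=\beta+\eta/p,\qquad f=\sigma^\gamma1_I,\qquad
X_\eta=[f]_\R^p-\Lambda\int_I\sigma^{\eta-1}dx .
$$
We show that $\limsup_{\eta\to0}X_\eta<0$. This disproves \eqref{i1}. Indeed, $f$ can then
be approximated in $W^{\alpha/p,p}(\R)$ by functions in $C_c^\infty(I)$, by shrinking its
support and mollifying, and Fatou's lemma applies to the right side of \eqref{i1}.

First let $\alpha<2$, and put $\lambda=r^{-p|\gamma|}$. By the cases of equality in Lemma
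\ref{lin},
$$
[f]_\R^p=\frac2\alpha\int_0^1\int_I\sigma^{\eta-1}H_\lambda\,dx\,d\pi_\gamma .
$$
Write $H_\lambda=h_\lambda+G+Y$. On the half-line, Lemma \ref{lin} gives \eqref{full} with
the constant $\frac2\alpha\int h_\lambda\,d\pi_\gamma$. This number is therefore at most
$\Lambda$.

We next estimate $Y$. If $\alpha>1$, then
$$
Y=(r^{-\eta}-1)\,r(1-r)^{-\alpha}(1-\tilde N),\qquad 1-\tilde N\le C\min(1,\sigma/r),
$$
because $\tilde P\ge1-4\sigma/r$ and $\tilde M\le2\sigma/r$ for $r\ge4\sigma$. If $\alpha<1$,
then $N(r)\le N(0)$ gives
$$
Y\le r^{\alpha-1}(1-r^\eta)\,(N(0)-1)\big((1-r)^{-\alpha}-1\big).
$$
In both cases $Y\le C\eta\,\sigma^{\min(\alpha,1/2)}(1-r)^{1-\alpha}$. Hence
$$
X_\eta\le\frac2\alpha\int_I\sigma^{\eta-1}\int_0^1G\,d\pi_\gamma\,dx+O(\eta).
$$
Here the integrals may be exchanged, since $G\ge-h$ if $\alpha>1$, and $G$ is bounded above
uniformly in $x$ and $r$ if $\alpha<1$. By \eqref{key} the inner integral is negative for
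small $\eta$, and it converges to $\int G\,d\pi_\beta<0$. Fatou's lemma gives the claim.

Now let $\alpha\ge2$. Integrating over the pairs with $\sigma(y)<\sigma(x)$, we get
$$
[f]_\R^p=\frac2\alpha\int_I\sigma^{\eta-1}\int_0^1
p\gamma r^{\gamma-1}(1-r^\gamma)^{p-1}\frac{N(r)}{(1-r)^\alpha}\,dr\,dx ,
$$
and $N\le P^2+M^2=1-2\sigma(1+r)$. The term $1$ contributes
$\omega(\gamma)\int_I\sigma^{\eta-1}dx$, where
$$
\omega(\gamma)=\frac2\alpha+2\int_0^1\frac{(1-r^\gamma)^p}{(1-r)^{1+\alpha}}dr .
$$
Since $\omega(\beta)=\Lambda$ and $\eta\int_I\sigma^{\eta-1}dx\to2$, we obtain
$$
\limsup_{\eta\to0}X_\eta\le4\int_0^1\frac{r^{\beta-1}(1-r^\beta)^{p-1}}{(1-r)^\alpha}
\Big[\frac{r\log(1/r)}{1-r}-\frac{\alpha-1}\alpha(1+r)\Big]dr .
$$
The first term in the bracket is at most $\sqrt r<(1+r)/2$, so the right side is negative.
It tends to $-\infty$ as $\alpha\uparrow p>2$. By \eqref{kill} and $1-N(0)\le2\alpha\sigma$,
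we have $[f]_I^p-D\int_I\sigma^{\eta-1}dx\le X_\eta+4$. So \eqref{i2} fails for $\alpha$
close to $p$.
\end{proof}

To transfer counterexamples to higher dimensions we use the following lemma.

\begin{lemma}[Cylinders]\label{cyl}
Let $k<n$, $g\in C_c^\infty(\R^k)$ and $\chi\in C_c^\infty(\R^{n-k})$ with $\|\chi\|_p=1$.
Put $\chi_j=j^{-(n-k)/p}\chi(\cdot/j)$ and $f_j(x',x'')=g(x')\chi_j(x'')$. Then
$$\limsup_{j\to\infty}\,[f_j]_{\R^n}^p\le\frac{c_n}{c_k}[g]_{\R^k}^p.$$
\end{lemma}

\begin{proof}
Apply Minkowski's inequality to
$$
|f_j(x)-f_j(y)|\le|g(x')-g(y')|\,|\chi_j(x'')|+|g(y')|\,|\chi_j(x'')-\chi_j(y'')| .
$$
The first term contributes $(c_n/c_k)^{1/p}[g]_{\R^k}$, because
$\int|x-y|^{-n-\alpha}dy''=(c_n/c_k)|x'-y'|^{-k-\alpha}$. The second contributes
$O(j^{-\alpha/p})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{allp}]
Rewrite \eqref{i1} in terms of $[f]_I^p$ by means of \eqref{kill}. After scaling,
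\eqref{i1}--\eqref{i3} are the asserted inequalities for a bounded interval. They extend to
unbounded intervals by a limit. They extend to open subsets of $\R$ by discarding pairs of
points in different components. In $\R^n$, polar coordinates give \cite[Lemma 2.4]{LS}
$$
[f]_\Omega^p=\frac12\int_{\Sp^{n-1}}dw\int_{w^\perp}
\big[t\mapsto f(z+tw)\big]^p_{\{t:\,z+tw\in\Omega\}}\,dz .
$$
Applying the one dimensional inequalities on each line proves all the asserted
inequalities.

For convex $\Omega$,
$$
\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{n+\alpha}}
=\frac1\alpha\int_{\Sp^{n-1}}\rho_w(x)^{-\alpha}dw=\frac{c_n}\alpha W(x).
$$
Therefore $[f]_{\R^n}^p=[f]_\Omega^p+\frac{2c_n}\alpha\int|f|^pW\,dx$, and
\eqref{mainineq} is equivalent to \eqref{mainconvex}. The constant is optimal, since
$U=d^{-\alpha}$ on a half-space. On the slab, $U=\sigma(x_1)^{-\alpha}$ and
$W=x_1^{-\alpha}+(1-x_1)^{-\alpha}$. The last identity and Lemma \ref{cyl} with $k=1$ then
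carry the counterexamples of Theorem \ref{interval} over to the slab.
\end{proof}

\section{Mean convex domains}\label{meanconvex}

On a nonconvex set the bound $W\ge d^{-\alpha}$ is no longer at hand. Lemma \ref{lin},
however, only requires estimates for the measures of level sets. We obtain these from a
heat kernel comparison in the spirit of Cheeger and Yau \cite{CY}.

\begin{lemma}[Comparison]\label{comp}
Assume that $\Delta d\le(k-1)/d$ in $\Omega$. For $x\in\Omega$ and $0<r<1$,
\begin{align*}
\int_{d(y)<rd(x)}\frac{dy}{|x-y|^{n+\alpha}}
&\ge\frac{c_n}{c_k}\,d(x)^{-\alpha}\int_{|z|<r}\frac{dz}{|e-z|^{k+\alpha}},\\
\int_{d(y)>d(x)/r}\frac{dy}{|x-y|^{n+\alpha}}
&\le\frac{c_n}{c_k}\,d(x)^{-\alpha}\int_{|z|>1/r}\frac{dz}{|e-z|^{k+\alpha}},
\end{align*}
where $y$ ranges over $\R^n$ and $z$ over $\R^k$.
\end{lemma}

\begin{proof}
Let $g^n_t$ be the heat kernel of $\R^n$. We claim that for bounded nondecreasing $\psi$
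\begin{equation}\label{heat}
\int_{\R^n}g^n_t(x-y)\,\psi(d(y))\,dy\le\int_{\R^k}g^k_t(d(x)e-z)\,\psi(|z|)\,dz .
\end{equation}
We need this only for indicator functions of half-lines. By approximation we may take
$\psi$ smooth, and constant near $0$ and near $\infty$. Let
$v(t,s)=\int g_t^k(se-z)\psi(|z|)\,dz$. This function is smooth and even in $s$, with
bounded derivatives, and
$$
v_t=v_{ss}+\frac{k-1}sv_s .
$$
Convolution with a Gaussian preserves radial monotonicity, so $v_s\ge0$ for $s\ge0$. In
particular, $v_t(t,0)=kv_{ss}(t,0)\ge0$.

For $0<\tau<t$ put
$$
\Phi(\tau)=\int g^n_\tau(x-y)\,v(t-\tau,d(y))\,dy,\qquad
\zeta(y)=g^n_\tau(x-y)\,v_s(t-\tau,d(y)).
$$
Since $|\nabla d|^2=1_\Omega$ almost everywhere, integration by parts gives
$$
\Phi'=-\int\nabla\zeta\cdot\nabla d\,dy+\int_\Omega g^n_\tau v_{ss}\,dy
-\int_{\R^n}g^n_\tau v_t\,dy .
$$
The function $\zeta\ge0$ is Lipschitz, decays rapidly, and vanishes outside $\Omega$. Thus
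$(\zeta-\varepsilon)_+$ has compact support in $\Omega$ and may be used to test the
hypothesis. Letting $\varepsilon\to0$, we get
$$
-\int\nabla\zeta\cdot\nabla d\,dy\le(k-1)\int_\Omega\frac\zeta d\,dy .
$$
Hence $\Phi'\le-v_t(t-\tau,0)\int_{\R^n\setminus\Omega}g^n_\tau\,dy\le0$. So
$\Phi(t)\le\Phi(0)$, which is \eqref{heat}.

Take for $\psi$ the functions $-1_{[0,rd(x))}$ and $1_{(d(x)/r,\infty)}$, and integrate
\eqref{heat} against $t^{-1-\alpha/2}dt$. The lemma follows, because
$$
\int_0^\infty g_t^n(y)\,t^{-1-\alpha/2}dt
=\frac{2^\alpha\Gamma(\frac{1+\alpha}2)}{\sqrt\pi\,c_n}\,|y|^{-n-\alpha}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mc}]
Let $F=|f|^p$ and $\gamma=(\alpha-k)/p$. Apply Lemma \ref{lin} with $E=\R^n$ and
$S=\{d(y)<rd(x)\}$. Since $d$ is Lipschitz, $\out$ and $\inn$ are bounded on the support of
$f$. By inversion,
$$
\int_{|z|>1/r}\frac{dz}{|e-z|^{k+\alpha}}=\int_{|z|<r}\frac{|z|^{\alpha-k}dz}{|e-z|^{k+\alpha}} .
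$$
Lemma \ref{comp} therefore yields
\begin{equation}\label{Qmc}
\Q_{\R^n}(F,r^{k-\alpha})\ge\frac{c_n}{c_k}
\int_{|z|<r}\frac{1-(|z|/r)^{\alpha-k}}{|e-z|^{k+\alpha}}\,dz\ \int_\Omega Fd^{-\alpha}dx .
\end{equation}
Integrate against $2\,d\pi_\gamma$, and use \eqref{cake} with $a=1$ and $b=|z|^\gamma$. This
gives \eqref{full} with $C=c_nC_k/c_k$.

The set $(\R^k\setminus\{0\})\times\R^{n-k}$ satisfies the hypothesis. On it no larger
constant is possible, by Lemma \ref{cyl} and the optimality of $C_k$ in $\R^k$.

Finally let $\Omega=\{x_2^2+x_3^2<\cosh^2x_1\}$. Its boundary is the product of a catenoid
and $\R^{n-3}$, so $\Omega$ is mean convex by \cite{LLL}. Suppose that \eqref{full} holds on
$\Omega$ with some constant $C$. By scaling, it holds with the same constant on
$\varepsilon\Omega$. A function $f\in C_c^\infty(\{x_1\ne0\})$ is supported in
$\varepsilon\Omega$ for small $\varepsilon$, and the distance from $x$ to the complement of
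$\varepsilon\Omega$ is at most $|x_1|+\varepsilon$. Letting $\varepsilon\to0$, we obtain
\eqref{full} on $\{x_1\ne0\}$ with the constant $C$. Hence $C\le c_nC_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mcreg}]
Let $F=|f|^p$, $\lambda=r^{1-\alpha}$ and
$\kappa(x)=\int_{\R^n\setminus\Omega}|x-y|^{-n-\alpha}dy$. Then
$$
\Q_{\R^n}(F,\lambda)=\Q_\Omega(F,\lambda)+\int_\Omega F\kappa\,dx .
$$
Let $S$ consist of the pairs $(x,y)\in\Omega\times\Omega$ for which the point
$z=x+(y-x)/(1-r)$ lies outside $\Omega$. Taking $z$ as the variable of integration, we find
$$
\out\ge\big((1-r)^{-\alpha}-1\big)\kappa,\qquad \inn\le r^\alpha(1-r)^{-\alpha}\kappa .
$$
By Lemma \ref{lin}, $\Q_\Omega(F,\lambda)\ge((1-r)^{1-\alpha}-1)\int F\kappa\,dx$.
Eliminating $\kappa$ gives, for every open set,
$$
\Q_\Omega(F,\lambda)\ge\big(1-(1-r)^{\alpha-1}\big)\,\Q_{\R^n}(F,\lambda).
$$
For $k=1$ the integral over $z$ in \eqref{Qmc} equals
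$\big((1-r)^{1-\alpha}-(1+r)^{1-\alpha}\big)/\alpha$. Integration against $2\,d\pi_\beta$
proves \eqref{reg} with $C=c_nR$. Finally, by \eqref{flat},
$$
D-R=\frac2\alpha\int_0^1\big(1-(1-r)^{\alpha-1}\big)(1+r)^{1-\alpha}d\pi_\beta
\in\Big(0,\frac2\alpha\Big),
$$
and $D\to\infty$ as $\alpha\to p$.
\end{proof}

\end{document}
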